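\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Sharp stability of sine kernel asymptotics]{Sharp Stability of Sine Kernel Asymptotics for Christoffel--Darboux Kernels}
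\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which diagonal perturbations of a Jacobi matrix preserve the convergence of its Christoffel--Darboux kernel to the sine kernel. No regularity is assumed of the measure, which may be purely singular. We show that a perturbation $\beta$ preserves this convergence for every matrix and at every point if and only if $n\beta_n$ is bounded and satisfies Riemann's integrability criterion asymptotically on dyadic blocks. Convergence almost everywhere is preserved if the $\ell^1$ norms of $\beta$ on dyadic blocks lie in $\ell^p$ for some finite $p$. For random perturbations, the $\ell^2$ norms may be used instead. No weaker condition on these norms suffices.
\end{abstract}
\maketitle
\sloppy

\section{Introduction}

Let $\mu$ be a probability measure on $\bbR$ whose support is compact and infinite. Its orthonormal polynomials obey
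\[
xp_n(x)=a_{n+1}p_{n+1}(x)+b_{n+1}p_n(x)+a_np_{n-1}(x),\qquad p_{-1}=0,\quad p_0=1,
\]
with bounded parameters $a_n>0$, $b_n\in\bbR$. These form the Jacobi matrix $J$, which determines $\mu$. For a bounded real sequence $\beta=\{\beta_n\}_{n=1}^\infty$, we write $J+\beta$ for the matrix with parameters $\{a_n,b_n+\beta_n\}$. The Christoffel--Darboux (CD) kernel, the second kind polynomials and the Stieltjes transform are
\begin{gather*}
K_n(x,y)=\sum_{j=0}^{n-1}p_j(x)p_j(y),\qquad
q_n(x)=\int\frac{p_n(x)-p_n(t)}{x-t}\,d\mu(t),\\
F(z)=\int\frac{d\mu(t)}{t-z}.
\end{gather*}
For many measures whose absolutely continuous part has weight $w(x)>0$, it is known (see, e.g., \cite{als,lubinsky,totik}) that
\begin{equation}\label{eq:quasi}
\lim_{n\to\infty}\frac1nK_n\Big(x+\frac an,x+\frac bn\Big)=\frac{\sin\pi\rho(x)(a-b)}{\pi w(x)(a-b)}.
\end{equation}

The question of whether this limit passes from $J$ to $J+\beta$ was raised by Breuer, Last and Simon \cite{bls}. They work at \emph{strong Lebesgue points}, that is, Lebesgue points of $\mu$ at which $w(x)>0$ and $F(x+i0)$ exists and is finite. They speak of \emph{quasi universality} when \eqref{eq:quasi} holds at such a point, locally uniformly in $a,b\in\bbC$. Their first result is that the limit then also holds for the second kind polynomials, and after any change of $b_1$ \cite[Theorems 1.3, 1.4]{bls}. From this they deduce \cite[Theorems 1.5, 1.6]{bls} that quasi universality a.e.\ on a set survives perturbations in $\ell^1$, and almost surely survives independent mean zero perturbations with
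\begin{equation}\label{eq:blsrandom}
\sum_k\bbE(\beta_k^2)\big(|p_k(x)|+|p_{k-1}(x)|+|q_k(x)|+|q_{k-1}(x)|\big)^4<\infty\quad\text{a.e.\ on that set}.
\end{equation}

The sine kernel also occurs for purely singular measures \cite{breuer11}, and stability in that case is left open in \cite{bls}. To include it, one normalizes by $K_n(x,x)$.

\begin{definition}\label{def:univ}
We call $J$ \emph{universal at $x\in\bbR$, with density $\rho>0$}, if for all $a,b\in\bbR$,
\begin{equation}\label{eq:univ}
\lim_{n\to\infty}\frac{K_n\big(x+\frac an,x+\frac bn\big)}{K_n(x,x)}=\frac{\sin\pi\rho(a-b)}{\pi\rho(a-b)}.
\end{equation}
\end{definition}

Our aim is to prove stability assuming only \eqref{eq:univ}, and to find out how large the perturbation can be. We begin with boundary conditions. For $c=(c_1,c_2)^T\in\bbR^2\setminus\{0\}$, let $K_n^c$ be the kernel obtained from $K_n$ by replacing each $p_j$ with $c_1p_j+c_2q_j$. The choice $c=(0,1)^T$ gives the second kind kernel, and $c=(1,-\beta_1)^T$ gives the CD kernel after $\beta_1$ is added to $b_1$.

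\begin{theorem}\label{thm:bc}
Let $J$ be universal at $x$ with density $\rho$. Then \eqref{eq:univ} holds for $K_n^c$, uniformly in $c$ and for $a,b$ in compact subsets of $\bbC$. Moreover,
\begin{equation}\label{eq:diag}
\frac{K_n^c(x,x)}{n}=(1+o(1))\,\pi\rho\,\frac{|c_1-c_2F(x+i/n)|^2}{\Ima F(x+i/n)}.
\end{equation}
\end{theorem}

\begin{remark}
At a strong Lebesgue point the right side of \eqref{eq:diag} converges. Universality is then the same as quasi universality, and we recover \cite[Theorems 1.3, 1.4]{bls}. The work of Eichinger, Luki\'c and Simanek \cite{els} covers all points at which $F(x+i0)$ exists in the open upper half-plane. In Theorem \ref{thm:bc}, $F$ need not have a boundary value.
\end{remark}

\begin{remark}
Eichinger, Luki\'c and Woracek \cite{elw} proved that a sine kernel limit on a scale that is a regularly varying function of $K_n(x,x)$, together with $K_{n+1}(x,x)/K_n(x,x)\to1$, is equivalent to the tangent measures of $\mu$ at $x$ being the multiples of Lebesgue measure. Our proof passes through this property of $\mu$, and then uses the rescaled canonical systems of \cite{breuer21,els}. A function-theoretic relative of Theorem \ref{thm:bc} is the M\"obius invariant description of symmetric measures in \cite{aan}.
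\end{remark}

Our main result identifies all the perturbations that can take the place of a change of $b_1$. Let $D_k$ be the set of integers in $(2^k,2^{k+1}]$. For $l\le k$, cut $D_k$ into $2^l$ consecutive intervals $I$, each with $|I|=2^{k-l}$ elements, and put
\[
O_{k,l}(\beta)=\sum_I|I|\,\osc_I\beta,\qquad \osc_I\beta=\max_I\beta-\min_I\beta .
\]
This is the difference between an upper and a lower Darboux sum of the function $t\mapsto2^k\beta_{\lceil2^kt\rceil}$ on $(1,2]$. It is nonincreasing in $l$.

\begin{theorem}\label{thm:point}
For a bounded real sequence $\beta$, the following are equivalent.
\begin{enumerate}
\item[(a)] Whenever a Jacobi matrix $J$ is universal at a point $x$, so is $J+\beta$, with the same density.
\item[(b)] Whenever a Jacobi matrix $J$ is universal at $0$, so is $J+\beta$, with some density.
\item[(c)] $\displaystyle\sup_nn|\beta_n|<\infty$ and $\displaystyle\lim_{l\to\infty}\limsup_{k\to\infty}O_{k,l}(\beta)=0$.
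\end{enumerate}
\end{theorem}

\begin{remark}
Condition (c) holds if $\beta_n=o(1/n)$, and also if $\beta_n=\phi(\log n)/n$ with $\phi$ bounded and uniformly continuous. It fails for $\beta_n=(-1)^n/n$; for an earlier example with a perturbation of order $1/n$, see \cite[Section 5]{breuer21}. It also fails for some sequences in $\ell^1$, so an exceptional set cannot be avoided in the next theorem.
\end{remark}

Much larger perturbations are allowed if we give up a null set of points. Below, $\Sigma\subseteq\bbR$ is measurable and a.e.\ refers to Lebesgue measure.

\begin{theorem}\label{thm:det}
Let $J$ be universal at a.e.\ $x\in\Sigma$, with density $\rho(x)$. Suppose that for some $1\le p<\infty$,
\begin{equation}\label{eq:det}
\sum_k\Big(\sum_{j\in D_k}|\beta_j|\Big)^p<\infty .
\end{equation}
Then $J+\beta$ is universal at a.e.\ $x\in\Sigma$, with the same density $\rho(x)$.
\end{theorem}

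\begin{theorem}\label{thm:rand}
Let $J$ be as in Theorem \ref{thm:det}. Let the $\beta_j$ be independent real random variables of mean zero or, more generally, martingale differences. Suppose that for some $2\le p<\infty$,
\begin{equation}\label{eq:rand}
\sum_k\bbE\Big[\Big(\sum_{j\in D_k}\beta_j^2\Big)^{p/2}\Big]<\infty .
\end{equation}
Then, almost surely, $J+\beta$ is universal at a.e.\ $x\in\Sigma$, with the same density $\rho(x)$.
\end{theorem}

\begin{remark}
The case $p=1$ of \eqref{eq:det} is the $\ell^1$ condition of \cite{bls}. The case $p=2$ of \eqref{eq:rand} is $\sum\bbE\beta_j^2<\infty$. This follows from \eqref{eq:blsrandom}, where the weights are bounded below by the constancy of the Wronskian. The conclusion that $\rho(x)$ is unchanged settles a point left open in \cite{bls}. Taking $p$ large, we may use any
\[
\beta_n=O\big(n^{-1}(\log n)^{-\gamma}\big),\qquad\text{or}\qquad\beta_n=\pm\, n^{-1/2}(\log n)^{-\gamma}\ \text{ with fair random signs},
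\]
for arbitrarily small $\gamma>0$.
\end{remark}

\begin{remark}
These theorems do not come from stability of the absolutely continuous spectrum. The sequence equal to $m^{-1/2}$ at the sites $m!$, and to zero elsewhere, satisfies \eqref{eq:det} with $p=3$. Yet it removes all the absolutely continuous spectrum of the free matrix $a_n\equiv1$, $b_n\equiv0$ \cite{kls98}.
\end{remark}

Finally, the conditions on the block norms in both theorems are the best possible.

\begin{theorem}\label{thm:sharp}
Let $\{\eps_k\}_{k\ge1}$ be a bounded nonnegative sequence with $\sum_k\eps_k^p=\infty$ for every $1\le p<\infty$, and let $j_k=3\cdot2^{k-1}\in D_k$. There is a Jacobi matrix $J$, universal at every $x\in(-2,2)$, with the following property. If $|\beta_{j_k}|=\eps_k$ for all $k$ and $\beta$ vanishes elsewhere, then $J+\beta$ is universal at no point of $(-2,2)$.
\end{theorem}

The signs of the $\beta_{j_k}$ are arbitrary, so they may be random. Thus a bound $\sum_{D_k}|\beta_j|\le\eps_k$, or in the random case $\sum_{D_k}\beta_j^2\le\eps_k^2$, guarantees a.e.\ stability for every $J$ if and only if $\eps\in\bigcup_{p<\infty}\ell^p$.

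\begin{remark}
The necessity statements in Theorems \ref{thm:point} and \ref{thm:sharp} refer to Definition \ref{def:univ}. We do not claim that the examples used to prove them have strong Lebesgue points. Also, unlike Theorem \ref{thm:point}, the a.e.\ results characterize the admissible block norms rather than the individual admissible sequences.
\end{remark}

The reason for these results is that universality can be tested separately on each window $(2^k,2^{k+2}]$, in a basis of solutions adapted to that window. The effect of $\beta$ must then be small on each window, but it need not be summable over the windows. For the a.e.\ theorems we need one more fact, Lemma \ref{lem:Lp}: universality forces the adapted solutions to be bounded in every $L^p$, on suitable pieces of $\Sigma$.

Section 2 collects the tools we use. Section 3 proves the window criterion and Theorem \ref{thm:bc}. Theorem \ref{thm:point} is proved in Section 4, Theorems \ref{thm:det} and \ref{thm:rand} in Section 5, and Theorem \ref{thm:sharp} in Section 6.

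\section{Preliminaries}

Let $\one$ be the $2\times2$ identity matrix, $e_1,e_2$ the standard basis, and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then $e^{\varphi S}$ is the rotation by $\varphi$, $v^TSv=0$ for every vector $v$, and $A^{-1}S=SA^T$ for $A\in\SL$.

Fix $x\in\bbR$. Put $a_0=1$, $v_0=(0,-1)^T$ and $v_j=(p_{j-1}(x),q_{j-1}(x))^T$ for $j\ge1$. Then
\begin{equation}\label{eq:rec}
a_jv_{j+1}+b_jv_j+a_{j-1}v_{j-1}=xv_j,\qquad a_j\det(v_j,v_{j+1})=a_jv_{j+1}^TSv_j=1 .
\end{equation}
We identify a sequence with the step function that takes its $j$th value on $(j-1,j]$, and define
\[
H_j=v_jv_j^T,\qquad Q(t)=\int_0^tH(s)\,ds .
\]

Suppose that $u$ solves the recurrence in \eqref{eq:rec} with $x+\zeta_j$ in place of $x$. Define $c_j\in\bbC^2$ by $u_j=v_j^Tc_j$ and $u_{j+1}=v_{j+1}^Tc_j$. Then $v_j^T(c_j-c_{j-1})=0$ and $a_jv_{j+1}^T(c_j-c_{j-1})=\zeta_ju_j$, so
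\[
c_j=(\one+\zeta_jSH_j)c_{j-1}=\exp(\zeta_jSH_j)\,c_{j-1}.
\]
In other words,
\begin{equation}\label{eq:vop}
u_j=v_j^TY(t)\quad(j-1\le t\le j),\qquad\text{where}\quad Y'=\zeta SHY,\quad Y(0)=c_0 .
\end{equation}
Take $\zeta=-\beta$, and let $H^\beta$ be the function $H$ belonging to $J+\beta$. Then
\begin{equation}\label{eq:global}
H^\beta=\Phi^TH\Phi,\qquad\Phi'=-\beta SH\Phi,\quad\Phi(0)=\one .
\end{equation}
We can restart this equation at any integer $n$ and in any basis. Given $A\in\SL$, put $\wh H=A^THA$, $B=\Phi(n)^{-1}A\in\SL$ and $\wh\Phi=A^{-1}\Phi B$. Then
\begin{equation}\label{eq:local}
B^TH^\beta B=\wh\Phi^T\wh H\wh\Phi,\qquad\wh\Phi'=-\beta S\wh H\wh\Phi,\quad\wh\Phi(n)=\one .
\end{equation}
The following standard lemma compares equations of this kind.

\begin{lemma}\label{lem:ode}
Let $M_i'=X_iM_i$ on $[t_0,t_1]$, with $M_i(t_0)=\one$ and $\int\|X_i\|\le L$ for $i=1,2$. Then $\sup\|M_1-M_2\|\le C_L\sup\|Z\|$, where $Z(t)=\int_{t_0}^t(X_1-X_2)$.
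\end{lemma}

\begin{proof}
We have $\|M_i^{\pm1}\|\le e^L$ and $(M_2^{-1}M_1)'=M_2^{-1}Z'M_1$. Integration by parts gives $\|M_2^{-1}M_1-\one\|\le(1+2L)e^{2L}\sup\|Z\|$.
\end{proof}

We next recall de Branges' theorem. A \emph{Hamiltonian} is a locally integrable function $H$ on $[0,\infty)$, with values in the real nonnegative definite $2\times 2$ matrices, such that $\tr H>0$ and $\int\tr H=\infty$. For $\Ima\zeta>0$, the equation $Y'=\zeta SHY$ has a nonzero solution with $\int Y^*HY<\infty$, unique up to a factor. The \emph{Weyl function} is $m(\zeta)=Y_1(0)/Y_2(0)$. It is unaffected by reparametrization, and $m\equiv i$ when $H\equiv\frac12\one$. The theorem says that $H\mapsto m$ is a homeomorphism from the Hamiltonians with $\tr H\equiv1$ onto the analytic maps of the upper half-plane into its closure in the Riemann sphere \cite[Chapter 5]{remlingbook}. The topologies are those of locally uniform convergence of $\int_0^tH$ and of $m$, respectively.

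Our $H$ is a Hamiltonian, since $|v_j||v_{j+1}|\ge1/a_j$. Its Weyl function is $F(x+\zeta)$, by \eqref{eq:vop} and the fact that $\{F(z)p_j(z)+q_j(z)\}_j\in\ell^2$ for $\Ima z>0$. Put $F_n=F(x+i/n)$ and
\begin{equation}\label{eq:An}
A_n=\frac1{\sqrt{\Ima F_n}}\begin{pmatrix}\Ima F_n&\Rea F_n\\0&1\end{pmatrix},\qquad
m_n(\zeta)=\frac{F(x+\zeta/n)-\Rea F_n}{\Ima F_n}.
\end{equation}
Then $m_n$ is the Weyl function of $n^{-1}A_n^THA_n$. Let $Q^{(n)}=n^{-1}A_n^TQA_n$. Reparametrizing by the trace, we see that if $m_n\to i$ locally uniformly, then for every $L<\infty$,
\begin{equation}\label{eq:dB}
\sup\Big\{\big\|Q^{(n)}(t)-\tfrac12\tr Q^{(n)}(t)\,\one\big\|:\ \tr Q^{(n)}(t)\le L\Big\}\longrightarrow0 .
\end{equation}

Lastly, we need some classical facts about $K_n$ (see \cite{freud,simonCD}). By the CD formula, $(y-x)K_n(y,x)=a_n(p_n(y)p_{n-1}(x)-p_{n-1}(y)p_n(x))$. As a polynomial in $y$, this has only real simple zeros. Label them $x_l$ in increasing order, with $x_0=x$. The Markov--Stieltjes inequalities state that for $l<l'$,
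\begin{equation}\label{eq:MS}
\sum_{l<m<l'}\frac1{K_n(x_m,x_m)}\le\mu([x_l,x_{l'}])\le\sum_{l\le m\le l'}\frac1{K_n(x_m,x_m)} .
\end{equation}

\section{Proof of Theorem \ref{thm:bc}}

We prove the theorem together with the criterion on which the rest of the paper depends.

\begin{proposition}\label{prop:crit}
For $x\in\bbR$ and $\rho>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $J$ is universal at $x$ with density $\rho$.
\item[(ii)] There are $A_n\in\SL$ with $n^{-1}A_n^TQ(tn)A_n\to\pi\rho t\,\one$ for all $t\ge0$.
\item[(iii)] There are $A_n\in\SL$ such that, as $n\to\infty$ through the powers of $2$,
\[
\frac1n\int_n^{tn}A_n^TH(s)A_n\,ds\to\pi\rho(t-1)\one\qquad(1\le t\le4).
\]
\end{enumerate}
When these hold, the matrices \eqref{eq:An} may be used in {\rm(ii)} and {\rm(iii)}.
\end{proposition}

By monotonicity in $t$, the limits in (ii) and (iii) are uniform for bounded $t$.

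\begin{proof}[Proof of Proposition \ref{prop:crit} and Theorem \ref{thm:bc}]
Steps 1--3 show that (i) implies (ii) with the matrices \eqref{eq:An}.

\emph{Step 1: the limit \eqref{eq:univ} is locally uniform on $\bbC^2$.} Let $k_n(a,b)$ be the ratio on the left of \eqref{eq:univ}. Write $f_n(z)=k_n(z,0)=\prod_i(1-z/t_i)$, where the $t_i$ are real, and let $g_n=\log|f_n|$. By pointwise convergence, there is $d>0$ such that the measure of
\[
X_n=\{t\in[-d,d]:|g_n(t)|\le1/100\}
\]
tends to $2d$, and $\pm d\in X_n$ for large $n$.

Suppose $f_n$ has a zero in $[-d,d]$. Its zeros then cut $[-d,d]$ into intervals $I$, each having a zero as an endpoint. Inside $I$ we have $g_n''=-\sum(t-t_i)^{-2}\le-|I|^{-2}$. If $|X_n\cap I|>|I|/2$, then $X_n\cap I$ contains three points at mutual distances at least $|I|/4$. The second divided difference of $g_n$ at these points is at most $-\frac12|I|^{-2}$, while its absolute value is at most $\frac{32}{100}|I|^{-2}$. This is impossible, so $|X_n|\le d$.

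Hence, for large $n$, $f_n$ has no zero in $[-d,d]$. Then $d^2\sum t_i^{-2}\le-g_n(d)-g_n(-d)$ is bounded, and $g_n'(0)$ is bounded by concavity. Since
\[
|f_n(z)|\le\exp\Big(|g_n'(0)||z|+\tfrac12|z|^2\sum t_i^{-2}\Big),
\]
Vitali's theorem shows that $k_n(\cdot,0)$ converges locally uniformly on $\bbC$. The same argument, centered at $s=1/(2\rho)$, applies to $k_n(\cdot,s)$. By the CD formula, $\Delta_n(a,b)=(a-b)k_n(a,b)$ is a $2\times2$ determinant, and therefore
\[
\Delta_n(a,b)\Delta_n(0,s)=\Delta_n(a,0)\Delta_n(b,s)-\Delta_n(a,s)\Delta_n(b,0).
\]
As $\Delta_n(0,s)$ has a nonzero limit, $\Delta_n$ converges locally uniformly on $\bbC^2$. By the maximum principle, so does $k_n$.

\emph{Step 2: $\mu$ is asymptotically flat at $x$.} By Step 1 and Hurwitz's theorem, $\rho n(x_l-x)\to l$ and $K_n(x_l,x_l)/K_n(x,x)\to1$ for each fixed integer $l$. Put $\mu_+(r)=\mu([x,x+r])$ and $\mu_-(r)=\mu([x-r,x])$. From \eqref{eq:MS}, for every $R$ and all sufficiently large $n$,
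\begin{equation}\label{eq:count}
\big|K_n(x,x)\,\mu_\pm(s/(\rho n))-s\big|\le3\qquad(0\le s\le R).
\end{equation}
Fix $s>0$ and $L>3$, and use \eqref{eq:count} with $n=\lfloor L/(\rho r)\rfloor$. As $r\downarrow0$, all limit points of $\mu_\pm(sr)/\mu_+(r)$ lie between $(sL-3)/(L+3)$ and $(sL+3)/(L-3)$. Letting $L\to\infty$, and then using \eqref{eq:count} again with large $s$, we get
\begin{equation}\label{eq:flat}
\lim_{r\downarrow0}\frac{\mu_\pm(sr)}{\mu_+(r)}=s,\qquad\lim_{n\to\infty}K_n(x,x)\,\mu_+(1/n)=\rho .
\end{equation}
Thus the measures $\mu^r(E)=\mu(x+rE)/\mu_+(r)$ converge vaguely to Lebesgue measure. Also $\mu([x-2r,x+2r])\le2^{3/2}\mu([x-r,x+r])$ for all small $r$. Iterating this and using $\mu(\bbR)=1$ gives $\mu^r([-s,s])\le Cs^{3/2}$ for all $s\ge1$ and all small $r$. Consequently, locally uniformly in $\Ima\zeta>0$,
\begin{equation}\label{eq:poisson}
\frac{\Ima F(x+\zeta/n)}{n\mu_+(1/n)}=\int\frac{\Ima\zeta}{|t-\zeta|^2}\,d\mu^{1/n}(t)\longrightarrow\pi .
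\end{equation}

\emph{Step 3.} By \eqref{eq:poisson}, $\Ima m_n\to1$. Since $m_n(i)=i$, we have $m_n\to i$ locally uniformly, so \eqref{eq:dB} holds. If $N$ is an integer with $N/n\to t>0$, then \eqref{eq:flat} and \eqref{eq:poisson} give
\[
Q^{(n)}(N)_{11}=n^{-1}\Ima F_n\,K_N(x,x)\to\pi\rho t .
\]
By monotonicity, $Q^{(n)}(tn)_{11}\to\pi\rho t$. It follows that $\tr Q^{(n)}(tn)\le2\pi\rho t+2$ for large $n$. Otherwise the trace would take this value at an earlier time, where by \eqref{eq:dB} the $(1,1)$ entry would already be $\pi\rho t+1+o(1)$. Now \eqref{eq:dB} gives (ii).

\emph{Step 4: {\rm(ii)} implies {\rm(i)} and the theorem.} Let $M_n(t,\zeta)$ solve $M'=\zeta n^{-1}SA_n^THA_nM$ with $M(0)=\one$. By (ii) and Lemma \ref{lem:ode},
\begin{equation}\label{eq:M}
M_n(t,\zeta)=\exp\big(\pi\rho\zeta(t/n)S\big)+o(1),
\end{equation}
uniformly for $0\le t\le4n$ and bounded $\zeta\in\bbC$. The $t$-derivative of $M_n(t,a)^TSM_n(t,b)$ is $(a-b)n^{-1}M_n(t,a)^TA_n^THA_nM_n(t,b)$. With $y=A_n^{-1}c$, \eqref{eq:vop} therefore gives
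\begin{align*}
\frac{a-b}{n}K_n^c\Big(x+\frac an,x+\frac bn\Big)&=y^TM_n(n,a)^TSM_n(n,b)\,y\\
&=|y|^2\big(\sin\pi\rho(a-b)+o(1)\big),
\end{align*}
uniformly in $c$ and for bounded $a,b$. The maximum principle lets us divide by $a-b$. This proves \eqref{eq:univ} for $K^c_n$, and shows that $K^c_n(x,x)/n=(1+o(1))\pi\rho|y|^2$. For the matrices \eqref{eq:An} we have $|y|^2=|c_1-c_2F_n|^2/\Ima F_n$, which gives \eqref{eq:diag}.

\emph{Step 5: {\rm(ii)} and {\rm(iii)} are equivalent.} Clearly (ii) implies (iii). Assume (iii), and put $P_k=\pi\rho(A_{2^k}A_{2^k}^T)^{-1}$. We write $o(1)P_k$ for a symmetric matrix lying between $-\delta_kP_k$ and $\delta_kP_k$, where $\delta_k\to0$. Then
\[
Q(t)-Q(2^k)=(t-2^k)P_k+2^k\,o(1)P_k\qquad(2^k\le t\le2^{k+2}).
\]
Computing $Q(2^{k+2})-Q(2^{k+1})$ from the windows $k$ and $k+1$ gives $P_{k+1}=(1+o(1))P_k$. Let $d_k$ be the least number such that $2^{-k}Q(2^k)-P_k$ lies between $\pm d_kP_k$. The last two relations give $d_{k+1}\le(\frac12+o(1))d_k+o(1)$, so $d_k\to0$. Hence $Q(t)=(1+o(1))tP_k$ whenever $2^{-k}t$ stays in a compact subset of $(0,\infty)$. So (ii) holds with $A_n=A_{2^k}$ for $2^k\le n<2^{k+1}$.
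\end{proof}

To disprove universality, we shall use the following immediate consequence of (ii).

\begin{lemma}\label{lem:test}
Let $J$ be universal at $x$, and let $\delta>0$. Let $P_n,P_n'$ be the means of $H$ over two subintervals of $[0,4n]$ of length at least $\delta n$. Then the eigenvalues of $P_n^{-1}P_n'$ tend to $1$.
\end{lemma}

These eigenvalues do not change when $H$ is replaced by $B^THB$ with $B\in\SL$. We also note that for $s\in\bbR$ and $v\in\bbR^2$,
\begin{equation}\label{eq:shear}
T=\one+sSvv^T\quad\Longrightarrow\quad\tr T^TT=2+s^2|v|^4 .
\end{equation}

\section{Proof of Theorem \ref{thm:point}}

For a $2\times2$ matrix $X$, let $X^\circ=X-\frac12(\tr X)\one$.

\begin{lemma}\label{lem:res}
Let $J$ be universal at $x$ with density $\rho$, let $A_n$ be as in Proposition \ref{prop:crit}{\rm(ii)}, and suppose $\sup j|\beta_j|<\infty$. Then $J+\beta$ is universal at $x$ if and only if
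\begin{equation}\label{eq:res}
\sup_{1\le t\le4}\Big\|\int_n^{tn}\beta(s)\,(A_n^TH(s)A_n)^\circ\,ds\Big\|\to0\qquad(n=2^k\to\infty).
\end{equation}
In that case its density is $\rho$.
\end{lemma}

\begin{proof}
Use \eqref{eq:local} with $A=A_n$, and put $W_n(t)=n\beta(tn)\wh H(tn)$ on $[1,4]$. We know that $\int_1^t\wh H(sn)\,ds\to\pi\rho(t-1)\one$ uniformly, and that $\|W_n(t)\|\le C\tr\wh H(tn)$. So every subsequence has a further subsequence along which $\int_1^tW_n\to\int_1^tW$ uniformly, for some bounded real symmetric $W$. Condition \eqref{eq:res} says exactly that every such $W$ is a.e.\ a scalar matrix.

Along such a subsequence, Lemma \ref{lem:ode} gives $\wh\Phi(tn)\to\Gamma(t)$ uniformly, where $\Gamma'=-SW\Gamma$ and $\Gamma(1)=\one$. Hence
\[
\frac1n\int_n^{tn}B^TH^\beta B\,ds\longrightarrow\pi\rho\int_1^t\Gamma^T\Gamma\,ds .
\]
If every $W$ is scalar, then every $\Gamma(t)$ is a rotation. So $J+\beta$ satisfies Proposition \ref{prop:crit}(iii) with the same $\rho$. Conversely, suppose $J+\beta$ is universal. By Lemma \ref{lem:test}, $\Gamma^T\Gamma$ has the same mean over all subintervals of $[1,4]$, and so $\Gamma^T\Gamma\equiv\one$. Then $SW=-\Gamma'\Gamma^{-1}$ is antisymmetric, which means that $W$ is scalar.
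\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Assume (c), and let $J$ be universal at $x$. Fix $l$, let $n=2^k$, and cut each of $D_k$ and $D_{k+1}$ into $2^l$ equal intervals $I$. As $k\to\infty$, we have $\sum_I\wh H_j=\pi\rho|I|\one+o(n)$. Comparing $\beta$ on $I$ with one of its values there, we get
\[
\Big\|\sum_{j\in I}\beta_j\wh H_j^\circ\Big\|\le2\pi\rho\,|I|\osc_I\beta+o(1).
\]
An incomplete interval contributes at most $C2^{-l}+o(1)$ to the integral in \eqref{eq:res}. The upper limit of the left side of \eqref{eq:res} is therefore at most $C(\limsup_kO_{k,l}(\beta)+2^{-l})$. Letting $l\to\infty$ and using Lemma \ref{lem:res}, we obtain (a). Trivially, (a) implies (b).

Assume (b). Call a sequence $h$ \emph{balanced} if $h_1=1$, $h_j\ge1$, and the sums of $h_j$ over the odd $j\le n$ and over the even $j\le n$ are both $\kappa n+o(n)$, with the same $\kappa>0$. Let $J_h$ have the parameters $a_j=(h_jh_{j+1})^{-1/2}$ and $b_j=0$. At $x=0$, \eqref{eq:rec} gives
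\[
H_j=h_jE_j,\qquad E_j=e_1e_1^T\ \ (j\text{ odd}),\qquad E_j=e_2e_2^T\ \ (j\text{ even}).
\]
So for balanced $h$, Proposition \ref{prop:crit}(ii) holds for $J_h$ with $A_n=\one$. By (b), $J_h+\beta$ is universal at $0$.

In Steps 1 and 2, $\Phi$ and $H^\beta=\Phi^TE\Phi$ are those of \eqref{eq:global} for $h\equiv1$, and the $A_n$ are the matrices of Proposition \ref{prop:crit}(ii) for $H^\beta$. Put $g_n=\tr(A_n^TH_n^\beta A_n)$.

\emph{Step 1: $n|\beta_n|g_n$ is bounded.} Otherwise it tends to infinity along a set $\mathcal N$ of integers $n\ge4$, with $\beta_n\neq0$, each more than four times the preceding one. Put $h_n=1+(|\beta_n|g_n)^{-1}$ for $n\in\mathcal N$, and $h_j=1$ elsewhere. Since $h_n=o(n)$ and $\mathcal N$ is lacunary, $h$ is balanced.

Let $\Phi_h$ be the solution in \eqref{eq:global} for $J_h$, and let $n\in\mathcal N$. For $n/2\le j\le2n$, the one-step factors of $\Phi_h$ and $\Phi$ differ only at $j=n$, where $\Phi_h$ has the extra factor $\one-\beta_n(h_n-1)SE_n$. So, for some $B\in\SL$,
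\[
\Phi_h(j)=\Phi(j)B\quad(n/2\le j<n),\qquad\Phi_h(j)=\Phi(j)TB\quad(n\le j\le2n),
\]
where $T=\one-\beta_n(h_n-1)SH_n^\beta$. The Hamiltonian of $J_h+\beta$ thus equals $B^TH_j^\beta B$ for $n/2<j<n$, and $B^TT^TH_j^\beta TB$ for $n<j\le2n$. Let $P_n,P_n'$ be its means over these two ranges. By the choice of $h_n$, we have $A_n^{-1}TA_n=\one\pm Svv^T$ with $|v|=1$. Hence $\tr P_n^{-1}P_n'\to3$ along $\mathcal N$, by \eqref{eq:shear}. This contradicts Lemma \ref{lem:test}.

\emph{Step 2: $g_n$ is bounded below.} Put $\Gamma(t)=\Phi(t)A_n$ and $G=A_n^TH^\beta A_n=\Gamma^TE\Gamma$. For $n\le j\le2n$, the matrices $A_j^{-1}A_n$ are uniformly bounded. Indeed, congruence by either $A_j$ or $A_n$ turns $j^{-1}\int_0^jH^\beta$ into the same positive multiple of $\one$, up to $o(1)$. So $\tr G_j\le Cg_j$, and Step 1 gives $\int_n^{2n}|\beta|\tr G\le C$. Now
\[
\Gamma'=-\beta SE\Gamma=-\beta\,\Gamma SG .
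\]
Hence $\Gamma(t)=\Gamma(n)U(t)$ on $[n,2n]$, with $\|U^{\pm1}\|\le C$. It follows that
\[
\lfloor n/2\rfloor\,\|\Gamma(n)\|^2\le\sum_{n<j\le2n}\tr\big(\Gamma(n)^TE_j\Gamma(n)\big)\le C\sum_{n<j\le2n}\tr G_j\le Cn .
\]
Thus $\|\Gamma(n)^{-1}\|=\|\Gamma(n)\|$ is bounded, and $g_n=\tr(\Gamma(n)^TE_n\Gamma(n))$ is bounded below. Together with Step 1, this proves $\sup n|\beta_n|<\infty$.

\emph{Step 3: the Darboux sums.} We may now apply Lemma \ref{lem:res} to $J_h$. For every balanced $h$,
\begin{equation}\label{eq:alt}
\max_{I}\Big|\sum_{j\in I}(-1)^j\beta_jh_j\Big|\to0\qquad(k\to\infty),
\end{equation}
where the maximum is over the intervals $I\subseteq D_k$. For $l<k$, define $O^{\rm odd}_{k,l}$ and $O^{\rm even}_{k,l}$ as we defined $O_{k,l}$, but with the oscillation taken over the odd or the even sites of $I$ only. These quantities are also nonincreasing in $l$.

Suppose $\lim_l\limsup_kO^{\rm odd}_{k,l}>\delta>0$. Choose an increasing sequence $k_l>l$ with $O^{\rm odd}_{k_l,l}>\delta$. Let $h^\pm_j=2$ for $j\geq 2$, except at the odd sites of the $2^l$ intervals $I$ that make up each $D_{k_l}$. In such an $I$, put $h^+=1+|I|/2$ at one site where $\beta$ attains its maximum over the odd sites, and $h^+=1$ at the other odd sites. Define $h^-$ likewise, using the minimum. The sum of $h^\pm$ over the odd sites of $I$ is still $|I|$, and $|I|=o(2^{k_l})$. So both sequences are balanced. However,
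\[
\Big|\sum_{j\in D_{k_l}}(-1)^j\beta_j(h_j^+-h_j^-)\Big|=\tfrac12O^{\rm odd}_{k_l,l}>\tfrac\delta2 ,
\]
contrary to \eqref{eq:alt}. Hence $\lim_l\limsup_kO^{\rm odd}_{k,l}=0$, and the same argument applies to the even sites.

Finally, $\osc_I\beta$ is at most the sum of the odd oscillation, the even oscillation, and the distance between the odd and even means of $\beta$ on $I$. Therefore
\[
O_{k,l}\le O^{\rm odd}_{k,l}+O^{\rm even}_{k,l}+2\sum_I\Big|\sum_{j\in I}(-1)^j\beta_j\Big| .
\]
For fixed $l$, the last term tends to zero by \eqref{eq:alt} with $h\equiv1$. This proves (c).
\end{proof}

\section{Proofs of Theorems \ref{thm:det} and \ref{thm:rand}}

In this section $n=2^k$, and $A_n=A_n(x)$ is given by \eqref{eq:An}. For $j\in\Lambda_k=D_k\cup D_{k+1}$, put
\[
\tau_{k,j}(x)=\tr\wh H_j=|A_n(x)^Tv_j(x)|^2 .
\]
This is a positive continuous function of $x$. We compare it with the diagonal Green function
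\[
G_j(z)=\int\frac{p_{j-1}(t)^2}{t-z}\,d\mu(t)=p_{j-1}(z)\big(F(z)p_{j-1}(z)+q_{j-1}(z)\big),
\]
which satisfies $\Ima G_j(z)>0$ and $|G_j(z)|\le1/\Ima z$ for $\Ima z>0$.

\begin{lemma}\label{lem:green}
If $J$ is universal at $x$ with density $\rho$, then for every $R>0$,
\[
\limsup_{k\to\infty}\max_{j\in\Lambda_k}\Big|\frac{2G_j(x+iR2^{-k})}{i\,\tau_{k,j}(x)}-1\Big|\le e^{-2\pi\rho R}.
\]
\end{lemma}

\begin{proof}
Let $v=A_n^Tv_j$ and $M=M_n(j,iR)$. By \eqref{eq:vop} and \eqref{eq:An},
\[
G_j(x+iR/n)=\big(v^TMe_1\big)\big(v^TM(m_n(iR),1)^T\big).
\]
Let $f=(i,1)^T$, so that $Sf=if$, $e_1=(f-\bar f)/(2i)$ and $|v^Tf|=|v|$. Put $s=\pi\rho Rj/n\in[\pi\rho R,4\pi\rho R]$. By \eqref{eq:M}, $Mf=e^{-s}f+o(1)$ and $M\bar f=e^s\bar f+o(1)$. Since $m_n(iR)\to i$, we get
\[
G_j(x+iR/n)=\frac i2\Big(|v|^2-e^{-2s}(v^Tf)^2\Big)+o(|v|^2),
\]
uniformly in $j\in\Lambda_k$.
\end{proof}

So $G_j$ is almost purely imaginary just above a point of universality. This is an approximate form of the reflectionless property, which Remling \cite{remling} established for right limits on the absolutely continuous spectrum. We turn it into an $L^p$ bound by the classical argument for conjugates of bounded functions \cite[Chapter VII]{zygmund}, carried out on a Lusin--Privalov sawtooth domain.

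\begin{lemma}\label{lem:Lp}
Let $J$ be universal at every point of a set $\Sigma$ of positive measure, and let $1\le p<\infty$. There are a compact set $E\subseteq\Sigma$ of positive measure and a finite measure $\nu$, equivalent to Lebesgue measure on $E$, such that
\[
\sup_k\max_{j\in\Lambda_k}\int_E\tau_{k,j}^p\,d\nu<\infty .
\]
\end{lemma}

\begin{proof}
Let $\eta=\pi/(9p)$. For an integer $R$, write $g_{k,j}(z)=-iG_j(z+iR2^{-k})$. By Lemma \ref{lem:green}, each $x\in\Sigma$ has positive integers $R$ and $k_0$ such that
\begin{equation}\label{eq:arg}
|\arg g_{k,j}(x)|\le\eta,\qquad\tau_{k,j}(x)\le4|g_{k,j}(x)|\qquad(k\ge k_0,\ j\in\Lambda_k).
\end{equation}
Hence one pair $R,k_0$ works on a set $E_0\subseteq\Sigma$ of positive measure. Fix this pair, and let $g=g_{k,j}$ with $k\ge k_0$ and $j\in\Lambda_k$.

The function $g$ is analytic, with $\Rea g>0$, in a neighborhood of the closed upper half-plane. So $\arg g$ is the Poisson integral of its boundary values. If $\omega$ denotes the Poisson integral of the indicator of $\bbR\setminus E_0$, then
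\[
|\arg g|\le\eta+\tfrac\pi2\,\omega .
\]
By Fatou's theorem, $\omega$ has nontangential limit $0$ a.e.\ on $E_0$. We can therefore find $d>0$ and a compact $E\subseteq E_0$, of positive measure and diameter less than $d$, such that $\omega\le\eta$ on
\[
\Omega=\{z:\dist(\Rea z,E)<\Ima z<d\}.
\]
This is a Jordan domain, independent of $k$ and $j$, whose boundary is rectifiable and contains $E$. Let $\nu$ be its harmonic measure at a fixed point $z_0$. By the F.\ and M.\ Riesz theorem \cite[Chapter VI]{gm}, $\nu$ is equivalent to arc length on $\partial\Omega$. Its restriction to $E$ is thus equivalent to Lebesgue measure on $E$.

On $\overline\Omega$ we have $|\arg g|\le3\eta=\pi/(3p)$, and so $|g|^p\le2\Rea g^p$. Since $\Rea g^p$ is harmonic,
\[
\int_E|g|^p\,d\nu\le2\int_{\partial\Omega}\Rea g^p\,d\nu=2\Rea g(z_0)^p\le2(\Ima z_0)^{-p}.
\]
By \eqref{eq:arg}, this gives the bound for $k\ge k_0$. The finitely many remaining $\tau_{k,j}$ are bounded on $E$.
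\end{proof}

The lemma applies to every subset of $\Sigma$ of positive measure. So, up to a null set, $\Sigma$ is a countable union of sets $E$ as in the lemma, and it suffices to prove the two theorems on one such $E$. Let $\wh\Phi$ be as in \eqref{eq:local}, with $A=A_n(x)$, and put
\[
Z_k(x)=\max_{j\in\Lambda_k}\|\wh\Phi(j)-\one\| .
\]
By \eqref{eq:local}, $B^TH_j^\beta B=\wh\Phi(j)^T\wh H_j\wh\Phi(j)$, and we know that $\sum_{\Lambda_k}\tr\wh H_j=O(n)$. So if $Z_k(x)\to0$, Proposition \ref{prop:crit}(iii) passes from $J$ to $J+\beta$, with the same density.

\begin{proof}[Proof of Theorem \ref{thm:det}]
Let $X_k=\sum_{j\in\Lambda_k}|\beta_j|\tau_{k,j}$. By Minkowski's inequality and Lemma \ref{lem:Lp},
\[
\sum_k\int_EX_k^p\,d\nu\le C\sum_k\Big(\sum_{j\in\Lambda_k}|\beta_j|\Big)^p<\infty .
\]
Thus $X_k\to0$ a.e.\ on $E$. Since $Z_k\le e^{X_k}-1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rand}]
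By \eqref{eq:rand}, $\beta$ is almost surely bounded. As in \cite{bl}, we use the fact that variation of parameters produces a martingale. Here its increments are
\[
\wh\Phi(j)-\wh\Phi(j-1)=-\beta_jS\wh H_j\wh\Phi(j-1).
\]
Fix $x$ and $0<\delta<1$. Stop the process at the first $j\in\Lambda_k$ with $\|\wh\Phi(j)-\one\|>\delta$. The stopped process is a martingale whose increments have norm at most $2|\beta_j|\tau_{k,j}(x)$. Burkholder's inequality \cite{burkholder} states that $\bbE|\sum d_j|^p\le C_p\bbE(\sum d_j^2)^{p/2}$ for martingale differences $d_j$. Applying it to each entry, and using Chebyshev's inequality, we obtain
\[
\bbP(Z_k(x)>\delta)\le C\delta^{-p}\,\bbE\Big[\Big(\sum_{j\in\Lambda_k}\beta_j^2\,\tau_{k,j}(x)^2\Big)^{p/2}\Big].
\]
Minkowski's inequality in $L^{p/2}(E,\nu)$ and Lemma \ref{lem:Lp} now give
\[
\sum_k\int_E\bbP(Z_k(x)>\delta)\,d\nu(x)\le C\delta^{-p}\sum_k\bbE\Big[\Big(\sum_{j\in\Lambda_k}\beta_j^2\Big)^{p/2}\Big]<\infty .
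\]
Apply the Borel--Cantelli lemma to $\bbP\times\nu$, for a sequence of values of $\delta$ tending to zero. By Fubini's theorem, almost surely $Z_k\to0$ a.e.\ on $E$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

We first build a finite obstacle that is almost transparent at every energy, but at whose center the solutions are large for a prescribed interval of energies. The construction rests on the familiar fact that a uniformly small function can have a large harmonic conjugate.

Write $x=2\cos\theta$ with $0<\theta<\pi$. For the free parameters, \eqref{eq:rec} has the solution
\[
U_m=(\sin\theta)^{-1/2}(\cos m\theta,\sin m\theta)^T=e^{m\theta S}U_0 .
\]
For fixed $\theta$, and uniformly over intervals $I$,
\begin{equation}\label{eq:free}
\sum_{m\in I}U_mU_m^T=\frac{|I|}{2\sin\theta}\,\one+O(1).
\end{equation}
In the next lemma and its proof, $C$ denotes absolute constants.

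\begin{lemma}\label{lem:block}
Let $0<\delta\le\eta\le1/10$ and $\theta_0\in[0,\pi]$. There are an integer $N\le\delta^{-C}$ and a two-sided Jacobi matrix, with entries bounded by $2$ and with $a_m=1$, $b_m=0$ for $|m|\ge N$, such that the following holds. For each $\theta\in(0,\pi)$, there is a solution $\{V_m\}_{m\in\mathbb Z}\subset\bbR^2$ of both equations in \eqref{eq:rec} for which:
\begin{enumerate}
\item[(a)] $V_m=L_\pm U_m$ for $\pm m\ge N$, where $L_\pm\in\SL$ are within $C\eta$ of rotations;
\item[(b)] $\sum_{|m|\le N}|V_m|^2\le\delta^{-C}/\sin^2\theta$;
\item[(c)] $|V_0|^2\ge\frac12\delta^{-\eta}$ if $|\theta-\theta_0|\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
f_0(z)=\big(1-(1-\delta)e^{i\theta_0}z\big)^{-\eta}\big(1-(1-\delta)e^{-i\theta_0}z\big)^{-\eta}.
\]
On the closed unit disk, $|\arg f_0|\le\pi\eta$ and $4^{-\eta}\le|f_0|\le1/\delta$, so $\Rea f_0\ge4/5$. Also $|f_0(e^{-i\theta})|\ge(4\delta)^{-\eta}$ when $|\theta-\theta_0|\le\delta$.

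The function $w_0(\theta)=\Rea f_0(e^{i\theta})$ is even and has mean $1$. The first three derivatives of $w_0$ and $1/w_0$ are bounded by $\delta^{-C}$. So the Fourier partial sum $\Pi$ of $1/w_0$, of order $N_0$, is within $\delta^{-C}/N_0$ of $1/w_0$ in the $C^1$ norm. Take $N_0$ to be the integer part of a sufficiently large absolute power of $1/\delta$. Then $\Pi>0$, and the multiple $w$ of $1/\Pi$ that has mean $1$ satisfies $\|w-w_0\|_{C^1}\le\delta/10$.

Let $f$ be analytic on the closed disk, with $f(0)=1$ and $\Rea f(e^{i\theta})=w(\theta)$. Summing the Fourier coefficients of $w-w_0$ by the Cauchy--Schwarz inequality gives $|f-f_0|\le\delta$. Hence
\begin{equation}\label{eq:f}
\Rea f\ge\tfrac12,\qquad|f|\le2/\delta,\qquad|\Ima f|\le C\eta\Rea f,
\end{equation}
and $|f(e^{-i\theta})|\ge\frac12\delta^{-\eta}$ when $|\theta-\theta_0|\le\delta$.

Let $\sigma$ be the image of the measure $w(\theta)\,d\theta/\pi$ on $[0,\pi]$ under $x=2\cos\theta$. For the rest of this proof, $p_m$, $q_m$ and $F$ refer to $\sigma$. Its Jacobi parameters $a^\sigma_m,b^\sigma_m$ are bounded by $2$. As $1/w$ is a cosine polynomial of degree at most $N_0$, the Bernstein--Szeg\H o formula \cite[Theorem 2.6]{szego} gives $a_m^\sigma=1$ and $b_m^\sigma=0$ for $m\ge N_0+3$. Put $N=N_0+4$. The Poisson formula gives $F(\lambda+\lambda^{-1})=f(\lambda)/(\lambda-\lambda^{-1})$ for $0<|\lambda|<1$. From now on, $F$ denotes the boundary value
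\begin{equation}\label{eq:Fsigma}
F=F(x+i0)=\frac{i\,f(e^{-i\theta})}{2\sin\theta}.
\end{equation}

Define a two-sided matrix, symmetric about the site $0$, as follows. Its diagonal entry at the site $m$ is $b^\sigma_{|m|+1}$. The entry joining $0$ to $\pm1$ is $a_1^\sigma/\sqrt2$, and the entry joining $\pm m$ to $\pm(m+1)$ is $a^\sigma_{m+1}$ for $m\ge1$. By substitution,
\[
\psi_0=F,\qquad\psi_{\pm m}=\big(Fp_m(x)\pm q_m(x)\big)/\sqrt2\quad(m\ge1)
\]
solves its recurrence at $x$. Put $V_m=(2/\Ima F)^{1/2}(\Ima\psi_m,\Rea\psi_m)^T$. Since $q_1=1/a_1^\sigma$, we have $(a_1^\sigma/\sqrt2)\det(V_0,V_1)=1$, which is the normalization in \eqref{eq:rec}.

For $m\ge N$, $\psi_m$ is the boundary value of a decaying solution of the free recurrence, so $\psi_m=\gamma e^{-im\theta}$ for some $\gamma$. Thus $L_+$ is a positive multiple of a rotation. Its determinant is $1$, so it is a rotation. On the other side,
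\[
\psi_{-m}=-\overline{\psi_m}+2\,\frac{\Rea F}{\Ima F}\,\Ima\psi_m,\qquad-\overline{\psi_m}=-\bar\gamma e^{-i(-m)\theta}.
\]
So $L_-$ is a rotation followed by a shear of size $2|\Rea F|/\Ima F$. This is at most $C\eta$ by \eqref{eq:f} and \eqref{eq:Fsigma}, which proves (a).

Since $w\ge\frac12$, the cosine polynomial $p_m(2\cos\theta)$ has mean square at most $2$. Hence $|p_m|\le(4m+2)^{1/2}$ on $[-2,2]$. By Markov's inequality, $|q_m|\le\max|p_m'|\le m^2\max|p_m|$ there. Moreover, $\Ima F\ge\frac14$ and $|F|\le1/(\delta\sin\theta)$. These bounds give (b). Finally, $|V_0|^2=2|F|^2/\Ima F\ge2|F|\ge|f(e^{-i\theta})|$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\tilde\eps_k=\min(\eps_k,\frac12)$ and $\mathcal K=\{k:\tilde\eps_k\ge1/k\}$. Then $\sum_{k\in\mathcal K}\tilde\eps_k^{\,p}=\infty$ for every finite $p$. We can therefore choose $\eta_k\to0$, with $(10+\log k)^{-1}\le\eta_k\le1/10$, so slowly that the numbers
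\[
\delta_k=\tilde\eps_k^{\,1/\eta_k}\qquad\text{satisfy}\qquad\sum_{k\in\mathcal K}\delta_k=\infty .
\]
For $k\in\mathcal K$ we have $\delta_k\le2^{-1/\eta_k}\le\eta_k$ and $1/\delta_k\le k^{10+\log k}=2^{o(k)}$. Choose $\theta_k\in[0,\pi]$ so that the intervals $[\theta_k-\delta_k,\theta_k+\delta_k]$, $k\in\mathcal K$, cover every point of $[0,\pi]$ infinitely often.

Apply Lemma \ref{lem:block} with $\delta_k,\eta_k,\theta_k$. It gives obstacles with $N_k=2^{o(k)}$. After removing finitely many elements of $\mathcal K$, we may assume $N_k\le2^{k-3}$. Let $J$ be the free matrix, except that for each $k\in\mathcal K$ the $k$th obstacle is inserted with its site $0$ at $j_k$.

Fix $x=2\cos\theta\in(-2,2)$, and let $n=2^k$ with $k$ large. The site $n$ lies in a free stretch. Choose $A_n\in\SL$ so that $A_n^Tv_j=U_j$ on that stretch. The window $(n,4n]$ meets at most two obstacles. By Lemma \ref{lem:block}(a), on each free stretch of the window we have $A_n^Tv_j=LU_j$, with $L$ constant on the stretch and within $o(1)$ of a rotation. On each obstacle, $A_n^Tv_j$ is likewise the translate of $V$ multiplied by a matrix within $o(1)$ of a rotation. By Lemma \ref{lem:block}(b), the obstacles contribute $2^{o(k)}=o(n)$ to $\sum\wh H_j$. So \eqref{eq:free} gives Proposition \ref{prop:crit}(iii), with $\pi\rho=1/(2\sin\theta)$. Thus $J$ is universal at $x$.

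Now let $k\to\infty$ through those $k\in\mathcal K$ for which $|\theta-\theta_k|\le\delta_k$. By Lemma \ref{lem:block}(c),
\[
|\beta_{j_k}|\,|A_n^Tv_{j_k}|^2\ge\big(\tfrac12-o(1)\big)\,\eps_k/\tilde\eps_k\ge\tfrac13 .
\]
In \eqref{eq:local}, we have $\wh\Phi=\one$ on $[n,j_k-1]$ and $\wh\Phi=T=\one-\beta_{j_k}S\wh H_{j_k}$ on $[j_k,2n]$. The means of $B^TH^\beta B$ over these two intervals are
\[
P_n=\pi\rho(\one+o(1)),\qquad P_n'=\pi\rho\,T^T(\one+o(1))T .
\]
By \eqref{eq:shear}, $\liminf\tr P_n^{-1}P_n'\ge2+\frac19$. Lemma \ref{lem:test} shows that $J+\beta$ is not universal at $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aan} A.~B.~Aleksandrov, J.~M.~Anderson and A.~Nicolau, \emph{Inner functions, Bloch spaces and symmetric measures}, Proc. London Math. Soc. \textbf{79} (1999), 318--352.

\bibitem{als} A.~Avila, Y.~Last and B.~Simon, \emph{Bulk universality and clock spacing of zeros for ergodic Jacobi matrices with absolutely continuous spectrum}, Anal. PDE \textbf{3} (2010), 81--108.

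\bibitem{breuer11} J.~Breuer, \emph{Sine kernel asymptotics for a class of singular measures}, J. Approx. Theory \textbf{163} (2011), 1478--1491.

\bibitem{breuer21} J.~Breuer, \emph{Scaling limits of Jacobi matrices and the Christoffel--Darboux kernel}, Constr. Approx. \textbf{53} (2021); arXiv:1812.07256.

\bibitem{bl} J.~Breuer and Y.~Last, \emph{Stability of spectral types for Jacobi matrices under decaying random perturbations}, J. Funct. Anal. \textbf{245} (2007), 249--283.

\bibitem{bls} J.~Breuer, Y.~Last and B.~Simon, \emph{Stability of asymptotics of Christoffel--Darboux kernels}, Comm. Math. Phys. \textbf{330} (2014), 1155--1178; arXiv:1302.7237.

\bibitem{burkholder} D.~L.~Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{els} B.~Eichinger, M.~Luki\'c and B.~Simanek, \emph{An approach to universality using Weyl $m$-functions}, arXiv:2108.01629.

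\bibitem{elw} B.~Eichinger, M.~Luki\'c and H.~Woracek, \emph{Necessary and sufficient conditions for universality limits}, arXiv:2409.18045.

\bibitem{freud} G.~Freud, \emph{Orthogonal Polynomials}, Pergamon Press, Oxford, 1971.

\bibitem{gm} J.~B.~Garnett and D.~E.~Marshall, \emph{Harmonic Measure}, Cambridge University Press, Cambridge, 2005.

\bibitem{kls98} A.~Kiselev, Y.~Last and B.~Simon, \emph{Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Comm. Math. Phys. \textbf{194} (1998), 1--45.

\bibitem{lubinsky} D.~S.~Lubinsky, \emph{A new approach to universality limits involving orthogonal polynomials}, Ann. of Math. \textbf{170} (2009), 915--939.

\bibitem{remling} C.~Remling, \emph{The absolutely continuous spectrum of Jacobi matrices}, Ann. of Math. \textbf{174} (2011), 125--171.

\bibitem{remlingbook} C.~Remling, \emph{Spectral Theory of Canonical Systems}, De Gruyter, Berlin, 2018.

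\bibitem{simonCD} B.~Simon, \emph{The Christoffel--Darboux kernel}, Proc. Sympos. Pure Math. \textbf{79} (2008), 295--335.

\bibitem{szego} G.~Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, Providence, RI, 1975.

\bibitem{totik} V.~Totik, \emph{Universality and fine zero spacing on general sets}, Ark. Mat. \textbf{47} (2009), 361--391.

\bibitem{zygmund} A.~Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge University Press, Cambridge, 1959.

\end{thebibliography}

\end{document}
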